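\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rep}{\sqrt{\varepsilon}}
\newcommand{\dt}{\partial_t}
\newcommand{\op}{\,\sharp\,}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\ini}{^{\rm in}}
\newcommand{\app}{_{\rm app}}
\newcommand{\rad}{u^{\rm rad}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\ad}{ad}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{rem}[lemma]{Remark}

\title{The Maxwell--Bloch model with relaxations: convergence to the
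Schr\"odinger--Boltzmann system for all times, and the threshold of stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a diffracting, high frequency laser beam coupled to atoms with
finitely many energy levels. Castella and Dumas showed that the Maxwell--Bloch
model then reduces to a Schr\"odinger--Boltzmann system, locally in time, for
smooth profiles, Diophantine wave vectors and polarized coherences.

We prove that the limit system is globally well posed for large data, and that
convergence holds on every bounded time interval. No Diophantine or polarization
condition is needed, and the profiles may lie in any Sobolev space $H^s$ that
embeds in $L^\infty$. In the smooth Diophantine case the optimal rate is
$\sqrt{\ep|\log\ep|}$, or $\rep$ when the mean field is localized. For general
wave vectors there is no rate.

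We also treat relaxations of size $\ep^\mu$ in the whole range $0<\mu<1$. With a
dipolar coupling of size $\ep^\lambda$, stability holds for all atoms and all data
if and only if $\lambda\ge(1+\mu)/2$. For the original coupling $\rep$ it therefore
fails for each $\mu\in\,]0,1[$, even if the atoms start in their ground state.
\end{abstract}

\tableofcontents

\section{Introduction}

The Maxwell--Bloch equations couple a classical electromagnetic field with the
density matrix of a quantum medium. Two simplifications are routinely made. The
field is replaced by envelopes solving Schr\"odinger equations, and the density
matrix is replaced by its diagonal, which solves rate equations of Boltzmann type.

The first simplification belongs to diffractive optics, see \cite{JMR98,Lan98}.
For Maxwell--Bloch systems without relaxation, large amplitudes are studied in
\cite{JMR00a}. In \cite{BCNTB} a three-level Schr\"odinger--Bloch system is derived
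and shown to have global solutions. The second simplification is justified in
\cite{BCD,BCDG} when the field is prescribed; see also \cite{BJT} for averaging and
numerical methods in that setting.

The work closest to ours is that of Castella and Dumas \cite{CD}, who perform both
limits in the coupled system. Their main result \cite[Theorem 5.2]{CD} gives an
$o(1)$ approximation on the time interval provided by a local existence theorem
for the limit system. It assumes $H^\infty$ profiles, a Diophantine wave vector,
and the vanishing of the non-resonant initial coherences. A rate is obtained in
the two-dimensional Transverse Magnetic case with prepared data
\cite[Theorem 6.3]{CD}. They also point out \cite[Section 2.2]{CD} that a
relaxation of size $\ep^\mu$ can be treated formally for $0\le\mu<1$, whereas their
stability theorem needs $\mu=0$. We know of no later improvement of these results.

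Here we remove the restrictions on the time interval, the wave vector and the
coherences, lower the regularity, and find the optimal rates in three dimensions.
We then show that the restriction $\mu=0$ cannot be removed for the coupling used
in \cite{CD}, and we determine the couplings for which it can.

Several of our tools are classical. We use the singular system of \cite{JMR95}.
Small divisors are avoided by a density argument, as in \cite{JMR94,Sch}. The
coherences are eliminated through their integral equation, in the spirit of
\cite{BCD}. Combining a pointwise bound on the material unknown with Strichartz
estimates is the strategy used in \cite{JMR00b,Dum05} for Maxwell systems without
small parameter.

\section{Presentation of the results}

\subsection{The model}

We write $X=(x,w)\in\R\times\R^2$, with $w=(y,z)$, and denote the dual variables by
$(\xi,\eta)$. The unknowns are the field $u=(B,E)\in\R^6$ and a Hermitian
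$L\times L$ matrix $\rho$. Its diagonal part $N=\rho_{\rm d}$ contains the
populations, and its off-diagonal part $C=\rho_{\rm od}$ the coherences. The
equations are
\begin{gather*}
\dt B+\curl E=0,\qquad \dt E-\curl B=-\dt\Tr(\Gamma\rho),\\
\dt\rho=-i[\Omega-E\cdot\Gamma,\rho]+W\op N-\gamma C .
\end{gather*}
Here $\gamma>0$, the three components of $\Gamma$ are Hermitian matrices, and
$\Omega={\rm diag}(\omega(1),\dots,\omega(L))$ is real. Levels may be degenerate,
and we set $\omega(m,n)=\omega(m)-\omega(n)$. The matrix $W$ has nonnegative
entries, and $W\op N$ is the diagonal matrix with entries
\[
(W\op N)_n=\sum_m\big(W(m,n)N_m-W(n,m)N_n\big).
\]
As in \cite{CD}, the divergence constraints, which are propagated by the flow, are
not imposed. We use the notation
\[
V(E)\rho=i[E\cdot\Gamma,\rho],\qquad \sP\rho=(0,\Tr(\Gamma\rho)),\qquad
A(\Xi)(B,E)=(\Xi\times E,-\Xi\times B).
\]
Note that $V(E)N$ is off-diagonal. The symmetric matrix $A(\Xi)$ has eigenvalues
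$0,\pm|\Xi|$, and its spectral projectors are smooth and homogeneous of degree $0$
on $\R^3\setminus\{0\}$. Those of $A_x=A(e_x)$ are denoted by $\pi^0,\pi^\pm$.

\subsection{The scaling}

We replace $\dt$, $\partial_x$, $\nabla_w$, $W$ by $\ep\dt$, $\ep\partial_x$,
$\rep\,\nabla_w$, $\ep W$, and
\[
\Gamma\ \text{ by }\ \ep^\lambda\Gamma,\qquad \gamma\ \text{ by }\ \ep^\mu\gamma,
\qquad\text{where }\lambda>0,\quad 0\le\mu<1 .
\]
The case treated in \cite{CD} is $(\lambda,\mu)=(1/2,0)$.

Fix $d\geq1$ and a vector $k\in\R^d$ with $\mathbb Q$-independent coordinates. For
$\beta\in\Z^d$ put $\nu_\beta=k\cdot\beta$. Solutions are sought in the form
\[
U^\ep(t,X)=\cU^\ep(t,X,kx/\ep),
\]
where the profile $\cU^\ep=(u^\ep,C^\ep,N^\ep)$ is defined for
$(X,\theta)\in\R^3\times\T^d$ and solves
\begin{equation}\label{MB}
\left\{
\begin{aligned}
&\dt u^\ep+iH_\ep u^\ep=-\ep^\lambda\,\dt\sP\rho^\ep,\\
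&\dt\rho^\ep=-\ep^{-1}\Lambda_\ep C^\ep+\ep^{\lambda-1}V(E^\ep)\rho^\ep+W\op N^\ep .
\end{aligned}
\right.
\end{equation}
Here $\Lambda_\ep=i\ad_\Omega+\gamma\ep^\mu$ acts on off-diagonal matrices, and
$H_\ep$ is the Fourier multiplier with symbol $A(\xi+\nu_\beta/\ep,\eta/\rep)$.

We write $H^s=H^s(\R^3\times\T^d)$, with norm $\|\cdot\|_s$, and always assume
\[
s>(3+d)/2 .
\]
Then $H^s$ is an algebra contained in $L^\infty$, and $s>2$. The group
$S_\ep(t)=e^{-itH_\ep}$ is unitary on $H^s$. For fixed $\ep$, substituting the second
equation of \eqref{MB} in the first gives a semilinear system. It has a unique
local mild solution, which continues as long as its $H^s$ norm is bounded.

The torus carries its normalized measure, and $\langle f\rangle_\beta$ is the Fourier
coefficient of $f$ in $\theta$. The symbol $\nabla$ means $\nabla_X$. Constants $K$
never depend on $\ep$ or $\beta$.

\subsection{Description of the results}

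\paragraph{Main result: convergence for all times.}
Assume $\lambda\ge(1+\mu)/2$. With any $\cU\ini\in H^s$ we associate an approximate
profile $\cU^\ep\app$, built from a Schr\"odinger--Boltzmann system.
\textbf{Theorem \ref{ThGlobal}} shows that this system has a global solution.
\textbf{Theorem \ref{ThStab}} asserts that, if $\cU^\ep(0)\to\cU\ini$ in $H^s$, then
for \emph{every} $T<\infty$ the exact solution exists on $[0,T]$ for small $\ep$, and
\[
\sup_{0\le t\le T}\|\cU^\ep(t)-\cU^\ep\app(t)\|_s\longrightarrow0 .
\]
There is no other hypothesis.

\paragraph{Rates of convergence.}
Take $(\lambda,\mu)=(1/2,0)$, smooth data and a Diophantine $k$.
\textbf{Theorem \ref{ThRate}} bounds the error in $L^\infty$ by
$K\sqrt{\ep|\log\ep|}$, and by $K\rep$ if the mean of the initial field is a
Schwartz function, for instance zero. The coherences need not be prepared.
\textbf{Proposition \ref{PropSharp}} shows that both bounds are optimal, and that no
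rate holds without an arithmetic condition on $k$.

\paragraph{The threshold of stability.}
Let $0<\mu<1$ and $0<\lambda<(1+\mu)/2$. \textbf{Theorem \ref{ThInst}} exhibits two
families of exact solutions whose initial profiles are $o(1)$ apart in every $H^s$,
and which separate by an amount of order one in a time $o(1)$. No approximate
solution can then be stable. This covers $\lambda=1/2$ for every $0<\mu<1$.

\subsection{Outline of the paper}

Section \ref{SecAnsatz} defines the approximate solution, and Section
\ref{SecProfile} solves the profile equations globally. Section \ref{SecCV} proves
convergence and the error estimates. Section \ref{SecInst} is devoted to the
unstable range.

\section{Formulating the Ansatz}\label{SecAnsatz}

In Sections \ref{SecAnsatz}--\ref{SecCV} we assume $\lambda\ge(1+\mu)/2$.

\paragraph{Fast oscillations.}
A field profile $v$ decomposes as
\[
v=v^{\rm st}+\sum_{\beta\ne0}\big(a^+_\beta e^{i\beta\cdot\theta}
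+a^-_\beta e^{-i\beta\cdot\theta}\big),\qquad
a_\beta^\pm=\pi^\pm\langle v\rangle_{\pm\beta},\qquad
v^{\rm st}=\pi^0v+(1-\pi^0)\langle v\rangle_0 .
\]
For $\phi\in\T^d$ set
\[
\cT(\phi)v=\pi^0v+\pi^+v(\theta-\phi)+\pi^-v(\theta+\phi).
\]
These operators are unitary on $H^s$ and uniformly bounded on $L^\infty$. The
electric part of $\cT(\phi)v$ is $E(\phi)=\sum_\beta E_\beta e^{-i\beta\cdot\phi}$.
Here $E_0$ is the electric part of $v^{\rm st}$ and, for $\beta\neq0$, $E_\beta$ is
that of $a^+_\beta e^{i\beta\cdot\theta}+a^-_\beta e^{-i\beta\cdot\theta}$. Since $v$
is real, $E_{-\beta}=\overline{E_\beta}$.

\paragraph{The response of the atoms.}
For $\nu\in\R$ let $r_\ep(\nu)=\ep^\mu(\Lambda_\ep-i\nu)^{-1}$. Then
\begin{equation}\label{resolvent}
|r_\ep(\nu)|\le1/\gamma,\qquad i\nu\,r_\ep(\nu)=\Lambda_\ep r_\ep(\nu)-\ep^\mu .
\end{equation}
If $\lambda=(1+\mu)/2$, we set $r(\nu)=\lim_{\ep\to0}r_\ep(\nu)$. This operator
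multiplies the entry $(m,n)$ by
\[
r_{mn}(\nu)=\frac1{\gamma+i(\omega(m,n)-\nu)}\quad\text{if }\mu=0,\qquad
r_{mn}(\nu)=\frac1\gamma\,\mathbf 1[\nu=\omega(m,n)]\quad\text{if }\mu>0 .
\]
If $\lambda>(1+\mu)/2$, we set $r=0$. In all cases $r(\nu)$ and $\nu r(\nu)$ are
bounded, ${\rm Re}\,r_{mn}\ge0$, and $\overline{r_{mn}(\nu)}=r_{nm}(-\nu)$.

\paragraph{The Schr\"odinger--Boltzmann system.}
Its unknown is $(v,N)$, and it reads
\begin{equation}\label{SB}
\left\{
\begin{aligned}
&\dt v^{\rm st}=0,\\
&\Big(\dt\pm\partial_x-\frac{i}{2\nu_\beta}\Delta_w\Big)a_\beta^\pm
=\pi^\pm\langle f_\beta\rangle_{\pm\beta}\qquad(\beta\ne0),\\
&\dt N=(W+R)\op N,
\end{aligned}
\right.
\end{equation}
where
\begin{equation}\label{fR}
f_\beta=i\nu_\beta\,\sP\,r(\nu_\beta)V(E_\beta)N,\qquad
R(m,n)=2\sum_{\beta\in\Z^d}{\rm Re}\,r_{mn}(\nu_\beta)\,|E_\beta\cdot\Gamma(m,n)|^2 .
\end{equation}
The matrix $R$ has nonnegative entries. Changing $\beta$ into $-\beta$ shows that it
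is symmetric. We abbreviate \eqref{SB} as
\[
\dt v+\cL v=\cF(v,N),\qquad \dt N=W\op N+\cG(v,N).
\]
The symbol of $\cL$ is $i(\xi+|\eta|^2/2\nu_\beta)A_x$ for $\beta\ne0$, and $0$ for
$\beta=0$. Thus $e^{-t\cL}$ is a unitary group on $H^s$, however small the
$\nu_\beta$ are.

\paragraph{The approximate solution.}
Let $\cU\ini=(u\ini,C\ini,N\ini)$ and $\bar u=\langle u\ini\rangle_0$. Let $p_0$ be the
Fourier multiplier that projects orthogonally on $\ker A(0,\eta)$. The radiating
part of the mean field is
\[
\rad(\tau)=e^{-i\tau A(0,D_w)}(1-p_0)\bar u .
\]
We solve \eqref{SB} with $v(0)=u\ini-(1-p_0)\bar u$ and $N(0)=N\ini$, and we set
\begin{equation}\label{Uapp}
\cU^\ep\app(t)=\Big(\cT(kt/\ep)v(t)+\rad(t/\rep),\ \ e^{-t\Lambda_\ep/\ep}C\ini,\ \
N(t)\Big).
\end{equation}
In particular $\cU^\ep\app(0)=\cU\ini$.

\begin{rem}
For $(\lambda,\mu)=(1/2,0)$, system \eqref{SB} is the one derived in \cite{CD}, and the
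field and populations in \eqref{Uapp} are the leading terms of the Ansatz of
\cite{CD}. The leading coherences of \cite{CD} also evolve with $t/\rep$, which
changes them by $O(\rep)$ only.
\end{rem}

\section{Solving the profile equations}\label{SecProfile}

\subsection{Local solutions}

\begin{lemma}\label{LemLoc}
The maps $\cF$ and $\cG$ are continuous polynomials on $H^s$. For data in $H^s$,
system \eqref{SB} has a unique maximal mild solution in $\mathcal C([0,T^*[,H^s)$. If
$T^*<\infty$, this solution is unbounded in $L^\infty$.
\end{lemma}

\begin{proof}
We may assume $\lambda=(1+\mu)/2$, since otherwise $\cF=\cG=0$. If $\mu=0$, then
$r_{mn}(\nu)=\int_0^\infty e^{-(\gamma+i\omega(m,n))\sigma}e^{i\nu\sigma}d\sigma$. If
$\mu>0$, then $r_{mn}(\nu_\beta)\ne0$ for at most one $\beta$. In both cases
$r_{mn}(\nu_\beta)=\int e^{i\beta\cdot\psi}d\mathfrak m_{mn}(\psi)$ for a finite
complex measure $\mathfrak m_{mn}$ on $\T^d$. Hence the Hermitian matrix
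\[
c(\phi)=\sum_\beta e^{-i\beta\cdot\phi}\,r(\nu_\beta)V(E_\beta)N
\]
has entries $\int (V(E(\phi-\psi))N)(m,n)\,d\mathfrak m_{mn}(\psi)$. Put
$\Lambda_0=\lim\Lambda_\ep$. We claim that
\begin{equation}\label{FG}
\cF=\int_{\T^d}\cT(-\phi)\,\sP\big(\Lambda_0c(\phi)
-\mathbf 1[\mu=0]\,V(E(\phi))N\big)\,d\phi,\qquad
\cG=\int_{\T^d}\big(V(E(\phi))c(\phi)\big)_{\rm d}\,d\phi .
\end{equation}
By \eqref{resolvent}, the first integrand is
$\cT(-\phi)\sum_\beta e^{-i\beta\cdot\phi}f_\beta$, with $f_0=0$. This gives the first
formula. The $n$-th entry of the second integral is
\[
\sum_\beta\sum_{m\ne n}\Big(r_{mn}(\nu_\beta)|E_\beta\cdot\Gamma(m,n)|^2
+r_{nm}(\nu_\beta)|E_\beta\cdot\Gamma(n,m)|^2\Big)(N_m-N_n).
\]
Changing $\beta$ into $-\beta$ in the second term, we find $(R\op N)_n$.

Now apply the product estimate
$\|fg\|_s\le K(\|f\|_{L^\infty}\|g\|_s+\|f\|_s\|g\|_{L^\infty})$ in \eqref{FG}. It
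shows that $\cF$ and $\cG$ are continuous polynomials, bounded in $H^s$ by
$K(1+\|(v,N)\|_{L^\infty})^2\|(v,N)\|_s$. Picard iteration and Gronwall's lemma
finish the proof.
\end{proof}

\subsection{Dispersion along the rays}

An atom located at $X$ feels the field through the time integral of its intensity.
We therefore need norms in which time is integrated first, namely
$\|a\|_{L^p_XL^2_t}=\big\|\,\|a(\cdot,X)\|_{L^2(I)}\big\|_{L^p(\R^3)}$.

\begin{lemma}\label{LemStr}
Let $\nu\ne0$ and $I=[t_0,t_1]$. Let $a\in\mathcal C(I,L^2(\R^3))$ be a mild solution
of $(\dt\pm\partial_x-\frac i{2\nu}\Delta_w)a=g_1+g_2$. Then, with an absolute
constant $K$,
\[
\|a\|_{L^\infty_tL^2_X}+|\nu|^{-1/4}\|a\|_{L^4_XL^2_t}\le
K\Big(\|a(t_0)\|_{L^2}+\|g_1\|_{L^1_tL^2_X}+|\nu|^{1/4}\|g_2\|_{L^{4/3}_XL^2_t}\Big).
\]
\end{lemma}

\begin{proof}
For $\sigma\in\R$ put $a^\sigma(t,w)=a(t,\sigma\pm t,w)$, and define $g_j^\sigma$ in the
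same way. Then $(\dt-\frac i{2\nu}\Delta_w)a^\sigma=g^\sigma_1+g^\sigma_2$. We use the
Strichartz estimates on $\R^2$ for the admissible pairs $(\infty,2)$ and $(4,4)$
\cite[Theorem 2.3.3]{Caz}. After rescaling time by $2|\nu|$, they read
\[
\|a^\sigma\|_{L^\infty_tL^2_w}+|\nu|^{-1/4}\|a^\sigma\|_{L^4_{t,w}}\le
K\Big(\|a^\sigma(t_0)\|_{L^2_w}+\|g_1^\sigma\|_{L^1_tL^2_w}
+|\nu|^{1/4}\|g^\sigma_2\|_{L^{4/3}_{t,w}}\Big).
\]
Extend all functions by zero for $t\notin I$. In the $L^4$ and $L^{4/3}$ norms, use
$x=\sigma\pm t$ instead of $t$ as integration variable. Take the $L^2_\sigma$ norm of
the inequality. Minkowski's inequality gives
\[
\|\cdot\|_{L^4_XL^2_\sigma}\le\|\cdot\|_{L^2_\sigma L^4_X},\qquad
\|\cdot\|_{L^2_\sigma L^{4/3}_X}\le\|\cdot\|_{L^{4/3}_XL^2_\sigma},
\]
and it treats the $L^\infty_t$ and $L^1_t$ norms in the same way. Finally, at fixed
$X$ the norms $L^2_\sigma$ and $L^2_t$ coincide.
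\end{proof}

\subsection{Global solutions}

\begin{theo}\label{ThGlobal}
Let $s>(3+d)/2$. For all real data $(v(0),N(0))\in H^s$, system \eqref{SB} has a
unique solution in $\mathcal C([0,+\infty[,H^s)$.
\end{theo}

\begin{proof}
Suppose $T^*<\infty$. We bound the solution in $L^\infty$, which contradicts Lemma
\ref{LemLoc}. Constants may depend on $T^*$ and on the data. Sums run over
$\beta\neq0$.

\medskip\noindent\emph{First step: bounds without derivatives.}
Since $R$ is symmetric with nonnegative entries, the map $N\mapsto R\op N$ is
symmetric and nonpositive. At each point $(X,\theta)$, the propagator of
$\dt-(W+R)\op$ is therefore bounded forward in time, \emph{independently of the
field}. In particular
\begin{equation}\label{Nbound}
|N(t,X,\theta)|\le K|N(0,X,\theta)|\le K .
\end{equation}

Put $a_\beta=(a_\beta^+,a_\beta^-)$. By \eqref{fR}, the right-hand side of the equation
for $a_\beta$ has the form $M_\beta(N)a_\beta$. The matrix $M_\beta(N)$ is a linear
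function of $\langle N\rangle_0$ and $\langle N\rangle_{\pm2\beta}$, with constant
coefficients that are bounded uniformly in $\beta$. Hence
\begin{equation}\label{Mbound}
|\nabla^jM_\beta(N)|\le K\|\nabla^jN\|_{L^2_\theta},\qquad j=0,1,2 .
\end{equation}
By \eqref{Nbound} and Gronwall's lemma,
$\|a_\beta(t)\|_{L^2}\le K\|a_\beta(0)\|_{L^2}$. Lemma \ref{LemStr} then gives
$\|a_\beta\|_{L^4_XL^2_t}\le K|\nu_\beta|^{1/4}\|a_\beta(0)\|_{L^2}$ on $[0,T^*[$.

Given an interval $I\subset[0,T^*[$, define three nonnegative functions of $X$ by
\[
\mathsf a_0^2=\sum_\beta\int_I|a_\beta|^2dt,\qquad
\mathsf a^2=\sum_\beta(1+|\nu_\beta|)\int_I|a_\beta|^2dt,\qquad
\mathsf b^2=\sum_\beta\int_I|\nabla a_\beta|^2dt .
\]
For $I=[0,T^*[$ we obtain
\[
\|\mathsf a\|_{L^4}^2\le K\sum_\beta(1+|\nu_\beta|)^{3/2}\|a_\beta(0)\|_{L^2}^2<\infty .
\]
From now on $I=[t_0,t_1]$ with $t_1<T^*$. By dominated convergence,
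\begin{equation}\label{small}
\|\mathsf a\|_{L^4}\to0\quad\text{as }t_0\to T^*,\ \text{uniformly in }t_1 .
\end{equation}

\medskip\noindent\emph{Second step: first derivatives.}
The field $E_0$ does not depend on time and belongs to
$H^s\subset L^\infty\cap H^2$. For $\beta\ne0$ we have
$|\nabla^jE_\beta|\le K|\nabla^ja_\beta|$, uniformly in $\theta$. Thus
\begin{equation}\label{dR}
\int_I|\nabla R|\,dt\le K(|\nabla E_0|+\mathsf a_0\mathsf b).
\end{equation}
Differentiate the equation for $N$, and use the bound on its propagator together
with \eqref{Nbound}. We get
\begin{equation}\label{n1}
n_1:=\sup_{t\in I}|\nabla N|\le K(g+\mathsf a_0\mathsf b),\qquad
g=|\nabla N(t_0)|+|\nabla E_0| .
\end{equation}
The function $g$ belongs to $L^2\cap L^4(\R^3\times\T^d)$, by the Gagliardo--Nirenberg
inequality $\|\nabla f\|_{L^4}^2\le K\|f\|_{L^\infty}\|\nabla^2f\|_{L^2}$.

Let $Y$ be the $\ell^2_\beta$ norm of
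$|\nu_\beta|^{1/4}\|\nabla a_\beta\|_{L^\infty_tL^2_X}+\|\nabla a_\beta\|_{L^4_XL^2_t}$.
It is finite by Lemma \ref{LemStr}, because $v$ and $\cF(v,N)$ belong to
$\mathcal C(I,H^2)$. Moreover $\|\mathsf b\|_{L^4}\le Y$. Apply Lemma \ref{LemStr} to
$\nabla a_\beta^\pm$, with $g_1$ and $g_2$ the corresponding components of
$M_\beta\nabla a_\beta$ and $(\nabla M_\beta)a_\beta$. Multiply by $|\nu_\beta|^{1/4}$
and take the $\ell^2_\beta$ norm. By \eqref{Mbound}, Minkowski's inequality and
\eqref{n1},
\begin{align*}
Y&\le K\Big(\|v(t_0)\|_{H^2}+|I|\,Y
+\big\|\mathsf a\,\|n_1\|_{L^2_\theta}\big\|_{L^{4/3}}\Big)\\
&\le K\Big(\|v(t_0)\|_{H^2}+|I|\,Y+\|\mathsf a\|_{L^4}\|g\|_{L^2}
+\|\mathsf a\|_{L^4}^2\,Y\Big).
\end{align*}
Here $K$ does not depend on $t_0$ or $t_1$. By \eqref{small}, we may fix $t_0$ so close
to $T^*$ that both terms containing $Y$ on the right are absorbed. From now on,
constants may depend on $t_0$, but not on $t_1$. We have proved
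$\|\mathsf b\|_{L^4}\le K$.

Since $\mathsf a_0\le\mathsf a$ and $|\nabla\mathsf a_0|\le\mathsf b$, the embedding
$W^{1,4}(\R^3)\subset L^\infty$ and \eqref{n1} give
\begin{equation}\label{fluence}
\|\mathsf a_0\|_{L^\infty}+\|\mathsf b\|_{L^4}+\|n_1\|_{L^2\cap L^4}\le K .
\end{equation}

\medskip\noindent\emph{Third step: second derivatives.}
For $t\in I$ put
\[
\mathsf c(t)^2=\sum_\beta\int_{t_0}^t|\nabla^2a_\beta|^2dt',\qquad
n_2(t)=\sup_{[t_0,t]}|\nabla^2N|,\qquad
Y_2(t)=\sum_\beta\|\nabla^2a_\beta(t)\|_{L^2}^2 .
\]
The source in the equation for $\nabla^2N$ is bounded by
$K(|\nabla^2R|+|\nabla R||\nabla N|)$, and
\[
\int_{t_0}^t|\nabla^2R|\,dt'\le
K\big(|\nabla^2E_0|+|\nabla E_0|^2+\mathsf b^2+\mathsf a_0\mathsf c(t)\big).
\]
With \eqref{dR} and \eqref{fluence}, this yields
$\|n_2(t)\|_{L^2}\le K(1+\|\mathsf c(t)\|_{L^2})$. The energy estimate for
$\nabla^2a_\beta$, combined with \eqref{Mbound} and \eqref{fluence}, now gives
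\[
Y_2(t)\le K\Big(1+\|\mathsf c(t)\|_{L^2}^2+\|n_1\mathsf b\|_{L^2}^2
+\|n_2(t)\mathsf a_0\|_{L^2}^2\Big)\le K\Big(1+\int_{t_0}^tY_2\,dt'\Big).
\]
So $Y_2$ and $\|n_2\|_{L^2}$ are bounded up to $T^*$. By \eqref{Nbound},
\eqref{Mbound} and \eqref{fluence}, the matrices $M_\beta(N(t))$ are bounded in
$H^2(\R^3)$, uniformly in $\beta$ and $t<T^*$.

\medskip\noindent\emph{Fourth step: summing the harmonics.}
Choose $\sigma$ with $3/2<\sigma<\min(2,s-d/2)$. As $H^\sigma(\R^3)$ is an algebra,
Gronwall's lemma gives $\|a_\beta(t)\|_{H^\sigma}\le K\|a_\beta(0)\|_{H^\sigma}$. Since
$s-\sigma>d/2$, the Cauchy--Schwarz inequality yields
\[
\|v(t)\|_{L^\infty}\le\|v^{\rm st}\|_{L^\infty}+K\sum_\beta\|a_\beta(0)\|_{H^\sigma}
\le K\|v(0)\|_s .
\]
Together with \eqref{Nbound}, this is the required bound.
\end{proof}

\section{Convergence}\label{SecCV}

Fix $T<\infty$. All time norms are taken on $[0,T]$, and constants may depend on $T$
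and on $\cU\ini$. We take $\lambda=(1+\mu)/2$; larger values are dealt with at the end
of the proof of Theorem \ref{ThStab}. The relaxation time of the coherences is
\[
h=\ep^{1-\mu}\longrightarrow0 .
\]
For the error estimates, and only for them, we shall use the hypothesis
\begin{equation}\label{D}
\mu=0,\quad\lambda=\tfrac12,\quad \cU\ini\in H^\infty,\quad
\exists\,c,a>0\ \ \forall\beta\ne0,\ \ |\nu_\beta|\ge c|\beta|^{-a}. \tag{D}
\end{equation}
Under \eqref{D}, the operator $\cL$ has finite order, so Theorem \ref{ThGlobal} gives
$(v,N)\in\mathcal C^1([0,T],H^\infty)$.

\subsection{Linear estimates}

Set $S^0_\ep(t)=\cT(kt/\ep)e^{-t\cL}$.

\begin{lemma}\label{LemFree}
Let $0\le t\le T$ and $\ep\le1$.

(i) If $f$ has only the harmonic $\beta\ne0$, then
$\|(S_\ep(t)-S_\ep^0(t))f\|_s\le K\rep\,(1+\nu_\beta^{-2})\|f\|_{s+3}$.

(ii) One has $\big|e^{-itA(\xi,\eta/\rep)}-e^{-itA(0,\eta/\rep)}\big|
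\le K(1+\xi^2)\min(1,\rep/|\eta|)$.
\end{lemma}

\begin{proof}
(i) Put $\nu=\nu_\beta$, $\zeta=1+|\xi|+|\eta|$ and $\Xi=(\nu+\ep\xi,\rep\,\eta)$. We
bound the difference of the symbols by $K\rep\,\zeta^3(1+\nu^{-2})$. This is trivial
if $\rep\,\zeta\ge|\nu|/2$. Otherwise, for $\iota\in\{0,+,-\}$, the projector of
$A(\Xi)$ for the eigenvalue $\iota\,{\rm sgn}(\nu)|\Xi|$ is
$\pi^\iota+O(\rep\,\zeta/|\nu|)$. Taylor's formula at $\nu e_x$ gives
\[
\ep^{-1}{\rm sgn}(\nu)|\Xi|=\frac\nu\ep+\xi+\frac{|\eta|^2}{2\nu}
+O\big(\rep\,\zeta^3\nu^{-2}\big),
\]
and the bound follows.

(ii) The projectors of the two matrices differ by $O(\rep\,|\xi|/|\eta|)$, and their
eigenvalues by at most $\rep\,\xi^2/|\eta|$. Both exponentials are unitary.
\end{proof}

For off-diagonal $f$, define
\[
\cK_\ep f(t)=\frac1h\int_0^te^{-(t-t')\Lambda_\ep/\ep}f(t')\,dt' .
\]
Since $|e^{-t\Lambda_\ep/\ep}|=e^{-\gamma t/h}$, this operator has norm at most
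$1/\gamma$ on $L^1([0,t],H^s)$ and on $L^\infty([0,t],H^s)$, for every $t$.

\begin{lemma}\label{LemMem}
Uniformly in $\nu\in\R$,
\[
\big\|\cK_\ep(e^{-i\nu t/\ep}f)-e^{-i\nu t/\ep}r_\ep(\nu)f\big\|_{L^1H^s}
\le Kh\,\|f\|_{\mathcal C^1H^s}.
\]
\end{lemma}

\begin{proof}
After an integration by parts, the difference equals
\[
-r_\ep(\nu)\Big(e^{-t\Lambda_\ep/\ep}f(0)+h\,\cK_\ep(e^{-i\nu t/\ep}\dt f)\Big).\qedhere
\]
\end{proof}

\subsection{The residual}

For fields $u,u'$ with electric parts $E,E'$, set
\[
F_\ep(u,N)=\sP(\Lambda_\ep\cK_\ep-\ep^\mu)\big(V(E)N\big),\qquad
G_\ep(u,u',N)=\big(V(E)\,\cK_\ep(V(E')N)\big)_{\rm d}.
\]
These multilinear maps are bounded on $L^\infty([0,t],H^s)$, uniformly in $\ep$ and
$t$. Define the residual of a pair $(u,N)$ by
\[
\mathcal R_\ep(u,N)(t)=
\begin{pmatrix}
u(t)-S_\ep(t)u\ini-\int_0^tS_\ep(t-t')F_\ep(u,N)\,dt'\\[1mm]
N(t)-N\ini-\int_0^t\big(W\op N+G_\ep(u,u,N)\big)\,dt'
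\end{pmatrix}.
\]
We shall see that it is small both for the approximate and for the exact solution.

Let $(v,N)$ be as in \eqref{Uapp}. It is convenient to propagate the mean field
exactly, so we put
\[
v_\ep=\cT(kt/\ep)v,\qquad m_\ep=S_\ep(t)\bar u-p_0\bar u,\qquad
\tilde u_\ep=v_\ep+m_\ep,\qquad e_\ep=m_\ep-\rad(t/\rep).
\]
Fix an integer $j\ge s$. Lemma \ref{LemFree}(ii) and dominated convergence give
\begin{equation}\label{e0}
\|e_\ep\|_{L^\infty H^s}\longrightarrow0 .
\end{equation}
If $\bar u\in H^\infty$, the same lemma gives
\begin{equation}\label{e1}
\|e_\ep\|_{L^\infty W^{j,\infty}}\le K\varrho(\ep),\qquad
\varrho(\ep):=\int(1+|\xi|+|\eta|)^{j+2}\min\Big(1,\frac\rep{|\eta|}\Big)
|\widehat{\bar u}|\,d\xi\,d\eta .
\end{equation}

\begin{prop}\label{PropRes}
We have $\|\mathcal R_\ep(\tilde u_\ep,N)\|_{L^\infty H^s}\to0$. Under \eqref{D}, this
norm is at most $K(\rep+\varrho(\ep))$.
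\end{prop}

\begin{proof}
By the Duhamel formula for \eqref{SB}, the residual is, up to signs, the sum of three
contributions:
\begin{itemize}
\item the term $(S_\ep^0(t)-S_\ep(t))(u\ini-\bar u)$;
\item the averaging defects
\begin{align*}
D_1&=\int_0^t\Big(S_\ep(t-t')F_\ep(v_\ep,N)-S^0_\ep(t-t')\cT(kt'/\ep)\cF(v,N)\Big)dt',\\
D_2&=\int_0^t\big(G_\ep(v_\ep,v_\ep,N)-\cG(v,N)\big)dt';
\end{align*}
\item the integrals of the terms of $F_\ep$ and $G_\ep$ that contain $m_\ep$.
\end{itemize}
The first contribution tends to zero by Lemma \ref{LemFree}(i) and density. It is
$O(\rep)$ under \eqref{D}.

\medskip\noindent\emph{First step: the averaging defects.}
The quantities $D_1$ and $D_2$ make sense for any $(v,N)\in\mathcal C([0,T],H^s)$,
whether or not it solves \eqref{SB}. They are Lipschitz on bounded sets, uniformly
in $\ep$. To show that they tend to zero, we may therefore assume that $v$ and $N$
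are trigonometric polynomials in $\theta$, with coefficients in
$\mathcal C^1([0,T],H^\infty(\R^3))$. All sums below are then finite.

By Lemma \ref{LemMem}, \eqref{resolvent} and the convergence $r_\ep(\nu)\to r(\nu)$,
\begin{align*}
F_\ep(v_\ep,N)&=\sum_{\beta\ne0}e^{-i\nu_\beta t/\ep}f_\beta+o(1),\\
G_\ep(v_\ep,v_\ep,N)&=\sum_{\beta,\beta'}e^{-i\nu_{\beta+\beta'}t/\ep}g_{\beta\beta'}+o(1),
\qquad g_{\beta\beta'}=\big(V(E_{\beta'})r(\nu_\beta)V(E_\beta)N\big)_{\rm d},
\end{align*}
in $L^1H^s$. The terms with $\beta+\beta'=0$ add up to $\cG$, by \eqref{FG}. After an
integration by parts, each other term contributes to $D_2$ at most
$K\ep|\nu_{\beta+\beta'}|^{-1}\|g_{\beta\beta'}\|_{\mathcal C^1H^s}$.

For $D_1$, put $f_{\beta\beta'}=\langle f_\beta\rangle_{\beta'}e^{i\beta'\cdot\theta}$ and
consider
\[
\int_0^tS_\ep(t-t')\,e^{-i\nu_\beta t'/\ep}f_{\beta\beta'}(t')\,dt',\qquad\beta\ne0 .
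\]
If $\beta'=0$, then $\|H_\ep f_{\beta0}\|_s\le K\ep^{-1/2}\|f_{\beta0}\|_{s+1}$.
Integrating the scalar exponential by parts gives the bound
$K\rep\,|\nu_\beta|^{-1}\|f_{\beta0}\|_{\mathcal C^1H^{s+1}}$.

If $\beta'\ne0$, we replace $S_\ep$ by $S_\ep^0$. By Lemma \ref{LemFree}(i), this costs
$K\rep\,(1+\nu_{\beta'}^{-2})\|f_{\beta\beta'}\|_{L^\infty H^{s+3}}$. We are left with
\[
\sum_{\iota\in\{0,+,-\}}e^{-i\iota\nu_{\beta'}t/\ep}\int_0^t
e^{-i\nu_{\beta-\iota\beta'}t'/\ep}\,e^{-(t-t')\cL}\pi^\iota f_{\beta\beta'}(t')\,dt' .
\]
The terms with $\beta=\iota\beta'$ add up exactly to the integral subtracted in $D_1$.
After an integration by parts, each other term is at most
\[
K\ep\,|\nu_{\beta-\iota\beta'}|^{-1}(1+|\nu_{\beta'}|^{-1})
\|f_{\beta\beta'}\|_{\mathcal C^1H^{s+2}} .
\]
Hence $D_1,D_2\to0$ in $L^\infty H^s$.

Under \eqref{D}, we apply these bounds directly to the solution $(v,N)$. Then
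$r_\ep=r$, and the two $o(1)$ terms are $O(\ep)$. The inverse divisors grow
polynomially, while the norms of $f_{\beta\beta'}$ and $g_{\beta\beta'}$ decay faster
than any power of $|\beta|+|\beta'|$. Summing, we get $D_1,D_2=O(\rep)$.

\medskip\noindent\emph{Second step: the mean field, in general.}
Recall that $\|fg\|_s\le K\|f\|_{W^{j,\infty}}\|g\|_s$. If $\widehat{\bar u}$ is smooth
and compactly supported in $\{\eta\ne0\}$, the dispersive estimate for
two-dimensional waves gives $\|\rad(\tau)\|_{W^{j,\infty}}=O((1+\tau)^{-1/2})$. Such
functions $\bar u$ are dense in $H^s(\R^3)$. In view of \eqref{e0}, for every
$\delta>0$ we can thus write $m_\ep=m'_\ep+m''_\ep$ with
\[
\limsup_{\ep\to0}\|m'_\ep\|_{L^\infty H^s}\le\delta,\qquad
\|m''_\ep\|_{L^1W^{j,\infty}}\longrightarrow0 .
\]
Since $\cK_\ep$ is bounded on $L^1H^s$ and on $L^\infty H^s$, every term of $F_\ep$ or
$G_\ep$ containing $m_\ep$ tends to zero in $L^1H^s$. This proves the first
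assertion.

\medskip\noindent\emph{Third step: the mean field, under \eqref{D}.}
We estimate in $H^j$. The function $m_\ep$ is bounded in $L^\infty H^j$, and
$\|m_\ep\|_{\mathcal C^1H^j}\le K/\rep$. Lemma \ref{LemMem} with $\nu=0$ and
\eqref{resolvent} give $F_\ep(m_\ep,N)=O(\rep)$ in $L^1H^j$. By the same lemma, the
terms of $G_\ep$ containing $m_\ep$ add up to
\[
\sum_\beta e^{-i\nu_\beta t/\ep}Q_\beta(m_\ep,E_\beta,N)+Q(m_\ep,m_\ep,N)+O(\rep)
\]
in $L^1H^j$. Here $Q_\beta$ and $Q$ are trilinear, with constant coefficients that
are bounded uniformly in $\beta$. After an integration by parts, the terms with
$\beta\ne0$ contribute $O(\rep)$ in total. In the two remaining terms we replace
$m_\ep$ by $\rad(t/\rep)$, at the cost $K\varrho(\ep)$, by \eqref{e1}.

The function $\rad$ is a sum of two waves $e^{\pm i\tau|D_w|}f_\pm$, with
$|\hat f_\pm|\le|\widehat{\bar u}|$. Integrating their symbols in time, we find
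\[
\Big\|\int_0^t\rad(t'/\rep)\,dt'\Big\|_{W^{j,\infty}}\le K\varrho(\ep).
\]
One more integration by parts bounds the contribution of $Q_0$ by $K\varrho(\ep)$.

For the term $Q$, write $\eta$ in polar coordinates and use Plancherel's theorem in
$\tau$. The Cauchy--Schwarz inequality in $\xi$ and in the angle gives
\[
\sup_X\int_\R\big|e^{\pm i\tau|D_w|}f(X)\big|^2d\tau\le
K\int(1+\xi^2)\,|\eta|\,|\hat f|^2\,d\xi\,d\eta .
\]
Therefore $\sup_X\int_0^T|\partial^\alpha\rad(t/\rep,X)|^2dt\le K\rep$ for
$|\alpha|\le j$. By Leibniz' rule, the derivatives of order at most $j$ of
$\int_0^tQ(\rad,\rad,N)\,dt'$ are bounded pointwise by
\[
K\rep\sum_{|\alpha|\le j}\sup_{[0,T]}|\partial^\alpha N| .
\]
The sum belongs to $L^2$, because $N\in\mathcal C^1H^j$. The second assertion follows.
\end{proof}

\subsection{Stability}

\begin{theo}\label{ThStab}
Let $0\le\mu<1$, $\lambda\ge(1+\mu)/2$ and $s>(3+d)/2$. Let $k$ have
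$\mathbb Q$-independent coordinates. Take any $\cU\ini\in H^s$, any family
$\delta^\ep\to0$ in $H^s$, and any $T<\infty$.

Then, for $\ep$ small enough, system \eqref{MB} with
$\cU^\ep(0)=\cU\ini+\delta^\ep$ has a unique solution in $\mathcal C([0,T],H^s)$, and
\[
\sup_{0\le t\le T}\|\cU^\ep(t)-\cU^\ep\app(t)\|_s\longrightarrow0
\qquad\text{as }\ep\to0 .
\]
In particular $U^\ep(t,X)-\cU^\ep\app(t,X,kx/\ep)$ tends to zero uniformly on
$[0,T]\times\R^3$. So do its derivatives $(\ep\partial_x,\partial_y,\partial_z)^\alpha$,
for $|\alpha|<s-(3+d)/2$.
\end{theo}

\begin{proof}
Let first $\lambda=(1+\mu)/2$, so that $\ep^{\lambda-1}=h^{-1/2}$. Choose $M$ such that
$M-1$ bounds the $H^s$ norms of $\tilde u_\ep$, $N$ and $C\ini$, for all $\ep$ and all
$t\le T$. Consider an interval $[0,t_1]\subset[0,T]$ on which the exact solution
exists and its three components have norm at most $2M$. The constants below do not
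depend on $t_1$.

\medskip\noindent\emph{First step: eliminating the coherences.}
Duhamel's formula reads
\begin{equation}\label{coh}
C^\ep=e^{-t\Lambda_\ep/\ep}C^\ep(0)+\sqrt h\,\cK_\ep\big(V(E^\ep)N^\ep
+(V(E^\ep)C^\ep)_{\rm od}\big).
\end{equation}
It implies
\begin{equation}\label{cohest}
\|C^\ep-e^{-t\Lambda_\ep/\ep}C\ini\|_s\le\|\delta^\ep\|_s+K\sqrt h,\qquad
\|C^\ep\|_{L^1([0,t_1],H^s)}\le K\sqrt h .
\end{equation}
Inserting the second bound in \eqref{coh}, we get
\[
h^{-1/2}C^\ep=\cK_\ep(V(E^\ep)N^\ep)+O(\sqrt h)\quad\text{in }L^1([0,t_1],H^s).
\]
The source terms in the equations for $u^\ep$ and $N^\ep$ are
\[
\sP\big(h^{-1/2}\Lambda_\ep C^\ep-\ep^\mu V(E^\ep)\rho^\ep-\ep^\lambda W\op N^\ep\big),
\qquad h^{-1/2}(V(E^\ep)C^\ep)_{\rm d}+W\op N^\ep .
\]
As $\ep^\lambda\le\sqrt h$, they equal $F_\ep(u^\ep,N^\ep)$ and
$G_\ep(u^\ep,u^\ep,N^\ep)+W\op N^\ep$, up to $O(\sqrt h)$ in $L^1([0,t_1],H^s)$. Hence
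\[
\|\mathcal R_\ep(u^\ep,N^\ep)\|_s\le K(\|\delta^\ep\|_s+\sqrt h)\quad\text{on }[0,t_1].
\]

\medskip\noindent\emph{Second step: comparison.}
Let $\Delta(t)=\sup_{[0,t]}\|(u^\ep-\tilde u_\ep,N^\ep-N)\|_s$. Subtract the two
residuals, and use the uniform bounds on $F_\ep$ and $G_\ep$. This gives
\[
\Delta(t)\le K\big(\|\delta^\ep\|_s+\sqrt h
+\|\mathcal R_\ep(\tilde u_\ep,N)\|_{L^\infty H^s}\big)+K\int_0^t\Delta(t')\,dt' .
\]
By Gronwall's lemma,
\begin{equation}\label{final}
\Delta(t_1)\le K\big(\|\delta^\ep\|_s+\sqrt h
+\|\mathcal R_\ep(\tilde u_\ep,N)\|_{L^\infty H^s}\big).
\end{equation}
The right-hand side tends to zero, by Proposition \ref{PropRes}. For small $\ep$,
\eqref{cohest} and \eqref{final} improve the assumed bound $2M$ to $M$. By
continuation, the solution exists on $[0,T]$ and we may take $t_1=T$. Convergence
follows from \eqref{e0}, \eqref{cohest} and \eqref{final}. The uniform statements
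follow from Sobolev's embedding.

\medskip
If $\lambda>(1+\mu)/2$, repeat the proof with $\Gamma$ replaced by
$\ep^{\lambda-(1+\mu)/2}\Gamma$. The constants remain uniform. The maps $F_\ep$ and
$G_\ep$ now have norm $O(\ep^{2\lambda-1-\mu})$, and $\cF=\cG=0$. Up to $o(1)$, the
residual reduces to the first contribution in the proof of Proposition
\ref{PropRes}, which tends to zero.
\end{proof}

\begin{rem}
The factor $\ep$ in front of $\partial_x$ is needed already at $t=0$, since
$\partial_x[\delta^\ep(X,kx/\ep)]$ need not be small. The $x$-derivatives in
\cite[Theorem 5.2]{CD} have to be understood in the same way.
\end{rem}

\subsection{Optimal rates}

Let $\mathcal E(\ep)$ be the norm of $\cU^\ep-\cU^\ep\app$ in
$L^\infty([0,T]\times\R^3\times\T^d)$.

\begin{theo}\label{ThRate}
In the setting of Theorem \ref{ThStab}, assume \eqref{D}. Then, for small $\ep$,
\[
\mathcal E(\ep)\le K\big(\|\delta^\ep\|_s+\sqrt{\ep|\log\ep|}\big).
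\]
If $\langle u\ini\rangle_0$ is a Schwartz function, then
$\mathcal E(\ep)\le K(\|\delta^\ep\|_s+\rep)$.
\end{theo}

\begin{proof}
By \eqref{e1}, \eqref{cohest}, \eqref{final} and Proposition \ref{PropRes}, we have
$\mathcal E(\ep)\le K(\|\delta^\ep\|_s+\rep+\varrho(\ep))$. Since
\[
\int_{|\eta|\le1}\min(1,\ep/|\eta|^2)\,d\eta\le K\ep|\log\ep|,
\]
the Cauchy--Schwarz inequality gives $\varrho(\ep)\le K\sqrt{\ep|\log\ep|}$. If
$\bar u$ is a Schwartz function, then $\varrho(\ep)\le K\rep$, because $1/|\eta|$ is
locally integrable on $\R^2$.
\end{proof}

\begin{prop}\label{PropSharp}
Take $(\lambda,\mu)=(1/2,0)$, $T=1$ and $\delta^\ep=0$. Let $\psi(\ep)>0$.

(i) If $\psi(\ep)=o(\sqrt{\ep|\log\ep|})$, then for every $k$ there are $H^\infty$ data
with $\limsup\mathcal E(\ep)/\psi(\ep)=\infty$.

(ii) For every $k$ there are Schwartz data with $\liminf\mathcal E(\ep)/\rep>0$.

(iii) If $\psi(\ep)\to0$, there are a vector $k\in\R^2$ with $\mathbb Q$-independent
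coordinates and Schwartz data with $\limsup\mathcal E(\ep)/\psi(\ep)=\infty$.
\end{prop}

\begin{proof}
We take $\rho\ini=0$ and $B\ini=0$. The solution is then a free wave, and $E^\ep(1)$
is obtained from $E\ini$ by the multiplier
\begin{equation}\label{mult}
\cos|\Xi|+(1-\cos|\Xi|)\frac{\Xi\otimes\Xi}{|\Xi|^2},\qquad
\Xi=(\xi+\nu_\beta/\ep,\eta/\rep).
\end{equation}
Let $E\ini=f(X)e_y$. The $x$-component of the approximate electric field vanishes,
whereas
\[
E^\ep_x(1,0)=J_\ep(f):=\frac1{(2\pi)^3}\int
\frac{\rep\,\xi\eta_1}{\ep\xi^2+|\eta|^2}
\Big(1-\cos\sqrt{\xi^2+|\eta|^2/\ep}\Big)\hat f\,d\xi\,d\eta .
\]

(i) Consider the Hilbert space of real $f\in L^2$ with spectrum in the ball of radius
$3$. It is contained in $H^\infty$. The kernel of $J_\ep$ is real and even.
Restricting it to $1\le|\xi|\le2$ and $2\rep\le|\eta|\le1$, we find, for small $\ep$,
\[
\|J_\ep\|^2\ge c\,\ep\int_1^2\!\!\int_2^{1/\rep}
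\big(1-\cos\sqrt{\xi^2+\sigma^2}\big)^2\,\frac{d\sigma}\sigma\,d\xi
\ge c'\ep|\log\ep| .
\]
The uniform boundedness principle, applied to $J_\ep/\psi(\ep)$ along a sequence
$\ep\to0$, gives (i).

(ii) Take $\hat f=\xi\eta_1e^{-\xi^2-|\eta|^2}$. By dominated convergence and the
Riemann--Lebesgue lemma,
$J_\ep(f)/\rep\to(2\pi)^{-3}\int\xi\eta_1|\eta|^{-2}\hat f>0$.

(iii) Take $k=(1,\vartheta)$, where the partial quotients of the irrational number
$\vartheta$ grow fast enough. There are then $\beta_n\in\Z^2$, with $|\beta_n|$
strictly increasing, such that $\ep_n:=\nu_{\beta_n}$ is positive, tends to zero, and
satisfies $\psi(\ep_n)\le e^{-2|\beta_n|}$. Let
\[
E\ini=e^{-|X|^2}\sum_ne^{-|\beta_n|}\cos(\beta_n\cdot\theta)\;e_x .
\]
This field lies in $\ker A_x$, so $\cU^\ep\app$ is constant in time. For $\ep=\ep_n$
and $\beta=\beta_n$, we have $\Xi=(\xi+1,\eta/\sqrt{\ep_n})$ in \eqref{mult}. As in
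(ii), it follows that $\langle E_x^{\ep_n}\rangle_{\beta_n}(1,0)=o(e^{-|\beta_n|})$.
Hence $\mathcal E(\ep_n)\ge\frac14e^{-|\beta_n|}$ for large $n$.
\end{proof}

\section{The unstable case}\label{SecInst}

We now assume $0<\mu<1$ and $0<\lambda<(1+\mu)/2$. Resonances are a known source of
instability for WKB solutions, see \cite{LT}. The mechanism used here is the
classical three-level laser: a pump wave moves atoms from level $1$ to level $3$,
and the transition from $3$ to $2$ then amplifies a small seed.

\subsection{The system}

Take $L=3$ and $\Omega={\rm diag}(2-\sqrt2,1,2)$. Take $d=2$ and the Diophantine vector
\[
k=(k_1,k_2)=(\omega(3,1),\omega(3,2))=(\sqrt2,1).
\]
Let $\Gamma=\mathsf G\,e_z$, where $\mathsf G(j,3)=\mathsf G(3,j)=1$ for $j=1,2$, and the
other entries vanish. The matrix $W$ is arbitrary. For this choice,
$\sP V(E)\rho=0$ and $\sP(W\op N)=0$. Put $\mu_*=\min(\lambda,\mu)>0$ and
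\[
\ell=\ep^{1-2\lambda+\mu_*},\qquad \varpi=\ell/\ep,\qquad
\kappa=\ep^{\lambda-\mu_*},\qquad \gamma'=\gamma\ep^{\mu-\mu_*}.
\]
Our assumptions give $\ell\to0$, $\varpi\to\infty$ and
$\kappa^2\varpi=\ep^{-\mu_*}\to\infty$. Moreover
\[
(\kappa,\gamma')\longrightarrow(\kappa_0,\gamma_0)\in\{(0,\gamma),\,(1,\gamma),\,(1,0)\},
\]
according as $\mu<\lambda$, $\mu=\lambda$ or $\mu>\lambda$. With $t=\ell\tau$ and
$C=\kappa q$, system \eqref{MB} becomes
\begin{equation}\label{MBfast}
\left\{
\begin{aligned}
&\partial_\tau u+i\ell H_\ep u=\sP\Lambda_\ep q,\\
&\kappa^2(\partial_\tau+i\varpi\ad_\Omega)q+\gamma'q=\big(V(E)(N+\kappa q)\big)_{\rm od},\\
&\partial_\tau N=(V(E)q)_{\rm d}+\ell\,W\op N .
\end{aligned}
\right.
\end{equation}

\subsection{The Ansatz}

Let $\chi_j=\theta_j-k_j\varpi\tau$ and $\mathsf e^\pm=(\mp e_y,e_z)$, so that
$A_x\mathsf e^\pm=\pm\mathsf e^\pm$. We define $N_{\rm a}={\rm diag}(N_1,N_2,N_3)$, a
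field $u_{\rm a}$, and a Hermitian off-diagonal matrix $q_{\rm a}$ by
\[
u_{\rm a}=2\sum_{j=1}^2a_j\cos\chi_j\;\mathsf e^+,\qquad
q_{\rm a}(3,j)=-ib_je^{i\chi_j}\ \ (j=1,2),\qquad
q_{\rm a}(2,1)=b_3e^{i(\chi_1-\chi_2)} .
\]
The coefficients are real functions of $(\tau,X)$. They solve the ordinary
differential system
\begin{equation}\label{ODE}
\left\{
\begin{aligned}
&a_j'=\tfrac12k_jb_j,\qquad N_j'=2a_jb_j,\qquad N_3'=-2(a_1b_1+a_2b_2),\\
&\kappa_0b_j'+\gamma_0b_j=a_j(N_3-N_j)-\kappa_0a_{3-j}b_3,\\
&\kappa_0b_3'+\gamma_0b_3=\kappa_0(a_1b_2+a_2b_1),
\end{aligned}
\right.\qquad j=1,2 .
\end{equation}
If $\kappa_0=1$, the state is $Z=(a,N,b)\in\R^8$. If $\kappa_0=0$, the last two lines
define $b$, and the state is $Z=(a,N)\in\R^5$. The quantities $N_j-2a_j^2/k_j$ are
conserved, and
\[
\big(|N|^2+2\kappa_0|b|^2\big)'=-4\gamma_0|b|^2 .
\]
So all solutions are global forward in time.

Fix $\varphi\in\mathcal C_c^\infty(\R^3)$ with $\varphi\ge0$ and $\varphi(0)=1$. Given a
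state $Z_0$, we solve \eqref{ODE} with $Z(0,X)=\varphi(X)Z_0$. The solution is smooth
and compactly supported in $X$. We put
\[
\cU[Z_0]=(u_{\rm a},\kappa_0q_{\rm a},N_{\rm a})|_{\tau=0}.
\]
This profile is independent of $\ep$ and linear in $Z_0$.

\begin{lemma}\label{LemODE}
Fix $Z_0$, $\tau_*>0$ and $s>5/2$. For small $\ep$, the solution of \eqref{MB} with
initial value $\cU[Z_0]$ exists on $[0,\ell\tau_*]$, and
\[
\sup_{0\le\tau\le\tau_*}
\|\cU^\ep(\ell\tau)-(u_{\rm a},\kappa_0q_{\rm a},N_{\rm a})(\tau)\|_s\longrightarrow0 .
\]
\end{lemma}

\begin{proof}
We insert the Ansatz in the Duhamel form of \eqref{MBfast}. For the field,
\[
\sP\Lambda_\ep q_{\rm a}=\sum_{j=1}^2k_jb_j\cos\chi_j\,(\mathsf e^++\mathsf e^-)
+O(\ep^\mu).
\]
Since $\ell\to0$, Lemma \ref{LemFree}(i) allows us to replace $S_\ep(\ell\tau)$ by
$\cT(k\varpi\tau)$ on these functions and on $u_{\rm a}(0)$, with an error $o(1)$. The
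$\mathsf e^+$ component then reproduces $u_{\rm a}$, because $2a_j'=k_jb_j$. The
$\mathsf e^-$ component carries the phases $e^{\pm2ik_j\varpi\tau'}$, and contributes
$O(1/\varpi)$.

For the atoms, we use the identities
\begin{gather*}
[\mathsf G,\rho](3,j)=\rho(1,j)+\rho(2,j)-\rho(3,3),\qquad
[\mathsf G,\rho](j,j)=\rho(3,j)-\rho(j,3)\qquad(j=1,2),\\
[\mathsf G,\rho](2,1)=\rho(3,1)-\rho(2,3),\qquad \Tr[\mathsf G,\rho]=0 .
\end{gather*}
Each entry $(m,n)$ of $(V(E_{\rm a})(N_{\rm a}+\kappa_0q_{\rm a}))_{\rm od}$ and of
$(V(E_{\rm a})q_{\rm a})_{\rm d}$ is a finite sum of smooth coefficients times
$e^{i\beta\cdot\chi}$. Call such a term resonant if $\nu_\beta=\omega(m,n)$. By the
identities above, the equations for $b$ and $N$ in \eqref{ODE} are exactly those
obtained by keeping the resonant terms. Two cases occur.

$\bullet$ If $\kappa_0=1$, then $\kappa=1$. System \eqref{MBfast} is then a semilinear
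perturbation of a unitary group, and the perturbation is Lipschitz on bounded sets
uniformly in $\ep$. The non-resonant terms contribute $O(1/\varpi)$ to the Duhamel
integrals, and $\gamma'\to\gamma_0$. Thus the Ansatz solves the integral equations up
to $o(1)$.

$\bullet$ If $\kappa_0=0$, then $\gamma'=\gamma$ and $q(0)=0$. So
$q=\cK'(V(E)(N+\kappa q))_{\rm od}$, where
\[
\cK'f=\kappa^{-2}\int_0^\tau
e^{-(\tau-\tau')(i\varpi\ad_\Omega+\gamma/\kappa^2)}f(\tau')\,d\tau' .
\]
This operator has norm at most $1/\gamma$ on $L^\infty([0,\tau],H^s)$. As long as
$(u,N)$ is bounded and $\ep$ is small, $q$ is therefore bounded, and
$q=\cK'(V(E)N)+O(\kappa)$. In particular $C=O(\kappa)$. Substituting for $q$ gives, up
to $O(\kappa)$, a closed integral system for $(u,N)$ which is uniformly Lipschitz on
bounded sets.

Apply Lemma \ref{LemMem} with $(1/\varpi,\kappa^2)$ in place of $(\ep,h)$. Up to
$O(\kappa^2)$ in $L^1H^s$, the operator $\cK'$ multiplies a term in
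$e^{i\beta\cdot\chi}$ of the entry $(m,n)$ by
\[
\big(\gamma+i\kappa^2\varpi(\omega(m,n)-\nu_\beta)\big)^{-1}.
\]
Since $\kappa^2\varpi\to\infty$, we get $\cK'(V(E_{\rm a})N_{\rm a})=q_{\rm a}+o(1)$ in
$L^1H^s$. The non-resonant terms in the equation for $N$ contribute $O(1/\varpi)$.
Thus $(u_{\rm a},N_{\rm a})$ solves the closed system up to $o(1)$.

In both cases, Gronwall's lemma and continuation conclude, as in the second step of
the proof of Theorem \ref{ThStab}.
\end{proof}

\begin{lemma}\label{LemOrbit}
There is a state $Z_*$, with $N=(1,0,0)$ and, if $\kappa_0=1$, with $b=0$, whose orbit
converges to an equilibrium $Z_\infty$ of \eqref{ODE} at which the linearized system
has a positive eigenvalue.
\end{lemma}

\begin{proof}
Take $a(0)=(a_*,0)$. The set $\{a_2=b_2=b_3=N_2=0\}$ is invariant. On it, the
conservation laws give $N_3=1-N_1=2(a_*^2-a_1^2)/k_1$, and
\[
\kappa_0a_1''+\gamma_0a_1'=(2a_*^2-k_1/2)\,a_1-2a_1^3 .
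\]
If $\gamma_0>0$, choose $a_*^2=k_1/8$. This is a damped motion in a strictly convex
potential with minimum at $0$, so $(a_1,a_1')\to0$. If $\gamma_0=0$, choose
$a_*^2=k_1/2$. Then $a_1=a_*/\cosh(a_*\tau)$, and again $(a_1,a_1')\to0$.

In both cases the orbit tends to an equilibrium with $a=0$, $b=0$, $N_2=0$ and
$N_3=2a_*^2/k_1>0$. At that point the linearized equations for $(a_2,b_2)$ decouple
from the others. Their characteristic equation is
$\kappa_0\zeta^2+\gamma_0\zeta=k_2N_3/2$, which has a positive root.
\end{proof}

\subsection{Conclusion in the unstable case}

\begin{theo}\label{ThInst}
Let $0<\mu<1$ and $0<\lambda<(1+\mu)/2$, and consider the three-level atom above.
There exist
\begin{itemize}
\item a profile $\cU\ini\in\mathcal C_c^\infty(\R^3\times\T^2)$, with
$\rho\ini=\varphi(X)\,{\rm diag}(1,0,0)$,
\item smooth perturbations $\delta^\ep$ that tend to zero in every $H^s$,
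\item times $t_\ep\to0$ and a constant $c_0>0$,
\end{itemize}
with the following property. For small $\ep$, the solutions $U^\ep$ and
$\widetilde U^\ep$ with initial profiles $\cU\ini$ and $\cU\ini+\delta^\ep$ exist on
$[0,t_\ep]$, and
\[
\|U^\ep(t_\ep)-\widetilde U^\ep(t_\ep)\|_{L^\infty(\R^3)}\ge c_0 .
\]
The perturbed initial density matrices are nonnegative.
\end{theo}

\begin{proof}
Take $\cU\ini=\cU[Z_*]$. Apply the centre-stable manifold theorem
\cite[Theorem III.7]{Shub} to the time-one map of \eqref{ODE} at $Z_\infty$. It
provides a ball centred at $Z_\infty$, of radius $4c_0$ say, such that the points
whose forward orbit stays in this ball lie on a $\mathcal C^1$ submanifold. This
submanifold has positive codimension, by Lemma \ref{LemOrbit}. The flow at each
integer time is a local diffeomorphism. Hence the states whose orbit eventually
stays in the ball form a set of measure zero.

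Up to conjugation by a diagonal unitary matrix, the density matrix of $\cU[Z_0]$ is
$\varphi$ times the real symmetric matrix with diagonal $N$ and off-diagonal entries
$\kappa_0b$. The states for which the latter is positive definite form an open set,
whose closure contains $Z_*$. In this set we can therefore choose $Z_n\to Z_*$ whose
orbits are outside the ball at arbitrarily large times. The orbit of $Z_*$ tends to
$Z_\infty$. So there are times $\tau_n$ at which the orbits of $Z_n$ and $Z_*$ are at
least $2c_0$ apart.

Fix $n$, and apply Lemma \ref{LemODE} to $Z_*$ and $Z_n$ on $[0,\tau_n]$. At time
$\ell\tau_n$, average the squared Euclidean distance between the two solutions over
$|x|\le\rep$, with $w=0$ and $\theta=kx/\ep$. The averages of $\cos\chi_i\cos\chi_j$
tend to $\frac12\mathbf 1[i=j]$. The limit of the average is thus at least the squared
distance between the two states, which is at least $4c_0^2$.

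Consequently there is a sequence $\ep_n$, strictly decreasing to $0$, such that for
$\ep\le\ep_n$ we have $\ell\tau_n\le1/n$, both solutions exist up to time $\ell\tau_n$,
and they are then at least $c_0$ apart in $L^\infty(\R^3)$. For
$\ep_{n+1}<\ep\le\ep_n$, set $\delta^\ep=\cU[Z_n-Z_*]$ and $t_\ep=\ell\tau_n$.
\end{proof}

\begin{rem}
For $0<\mu<1$ and $\lambda>0$, Theorems \ref{ThStab} and \ref{ThInst} show that
stability holds for all atoms and all data exactly when $\lambda\ge(1+\mu)/2$. They do
not exclude stability below this threshold for special atoms or special data, such
as non-resonant ones. We do not address that question.
\end{rem}

\begin{thebibliography}{99}

\bibitem{BCD} B. Bid\'egaray-Fesquet, F. Castella and P. Degond, From Bloch model to
the rate equations, \emph{Discrete Contin. Dyn. Syst.} 11 (2004).

\bibitem{BCDG} B. Bid\'egaray-Fesquet, F. Castella, E. Dumas and M. Gisclon, From
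Bloch model to the rate equations II: the case of almost degenerate energy levels,
\emph{Math. Models Methods Appl. Sci.} 14 (2004).

\bibitem{BJT} B. Bid\'egaray-Fesquet, C. Jourdana and L. Tr\'emant, Multi-frequency
averaging and uniform accuracy towards numerical approximations for a Bloch model,
preprint hal-04171818 (2023).

\bibitem{BCNTB} T. Bouch\`eres, T. Colin, B. Nkonga, B. Texier and A. Bourgeade, Study
of a mathematical model for stimulated Raman scattering, \emph{Math. Models Methods
Appl. Sci.} 14 (2004).

\bibitem{CD} F. Castella and E. Dumas, High frequency behaviour of the Maxwell-Bloch
model with relaxations: convergence to the Schr\"odinger-Boltzmann system,
arXiv:1007.4342 (2010).

\bibitem{Caz} T. Cazenave, \emph{Semilinear Schr\"odinger Equations}, Courant Lecture
Notes 10, Amer. Math. Soc., 2003.

\bibitem{Dum05} E. Dumas, Global existence for Maxwell-Bloch systems,
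\emph{J. Differential Equations} 219 (2005).

\bibitem{JMR94} J.-L. Joly, G. M\'etivier and J. Rauch, Coherent nonlinear waves and
the Wiener algebra, \emph{Ann. Inst. Fourier} 44 (1994).

\bibitem{JMR95} J.-L. Joly, G. M\'etivier and J. Rauch, Coherent and focusing
multidimensional nonlinear geometric optics, \emph{Ann. Sci. \'Ecole Norm. Sup.} 28
(1995).

\bibitem{JMR98} J.-L. Joly, G. M\'etivier and J. Rauch, Diffractive nonlinear
geometric optics with rectification, \emph{Indiana Univ. Math. J.} 47 (1998).

\bibitem{JMR00a} J.-L. Joly, G. M\'etivier and J. Rauch, Transparent nonlinear
geometric optics and Maxwell-Bloch equations, \emph{J. Differential Equations} 166
(2000).

\bibitem{JMR00b} J.-L. Joly, G. M\'etivier and J. Rauch, Global solutions to Maxwell
equations in a ferromagnetic medium, \emph{Ann. Henri Poincar\'e} 1 (2000).

\bibitem{Lan98} D. Lannes, Dispersive effects for nonlinear geometrical optics with
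rectification, \emph{Asymptot. Anal.} 18 (1998).

\bibitem{LT} Y. Lu and B. Texier, A stability criterion for high-frequency
oscillations, arXiv:1307.4196 (2013).

\bibitem{Sch} S. Schochet, Fast singular limits of hyperbolic PDEs,
\emph{J. Differential Equations} 114 (1994).

\bibitem{Shub} M. Shub, \emph{Global Stability of Dynamical Systems}, Springer, 1987.

\end{thebibliography}

\end{document}
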